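\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\sP}{\mathscr P}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
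\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\site}{(\fX/R)_{\mathrm{pris}}}
\newcommand{\qOm}{q\Omega^{\bullet}_{\fD/R}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\BAR}{Bar}

\begin{document}

\title{Prismatic crystals, $q$-Higgs fields, and Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary bounded prism lying over $(\Z_p[[q-1]],([p]_q))$,
Tsuji described prismatic crystals and their cohomology by $q$-Higgs modules
on the bounded prismatic envelope of an embedding into a framed smooth algebra.
We give a short proof of both results in the same generality. One explicit
basis of the self-products of the envelope turns a stratification into a Taylor
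series, and the \v{C}ech--Alexander complex into the bar complex of a
polynomial ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The prismatic cohomology of B.~Bhatt and P.~Scholze \cite{BS} has natural
coefficients, the crystals on the prismatic site. As in the crystalline theory,
one wants to replace a crystal locally by a module with differential operators,
and its cohomology by a de Rham complex. T.~Tsuji \cite{Ts} achieved this for
every bounded base prism over $(\Z_p[[q-1]],([p]_q))$, where
$[n]_q=\frac{q^n-1}{q-1}$ and $\delta(q)=0$. Our purpose is to give a short
proof of his two main theorems under his hypotheses.

Several descriptions of this kind preceded \cite{Ts}: that of
A.~Chatzistamatiou \cite{Ch} for $q$-crystals; that of M.~Morrow and T.~Tsuji
\cite{MT} over $A_{\inf}$; those of Y.~Tian \cite{Ti} and of B.~Bhatt and
J.~Lurie \cite{BL} for Hodge--Tate crystals; that of A.~Ogus \cite{Og} for
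$q=1$; and that of M.~Gros, B.~Le Stum, and A.~Quir\'os \cite{GLQ1,GLQ2} on a
smooth lifting of dimension one. Later, Z.~Liu \cite{Liu} used the
prismatization stack to treat complexes on local complete intersections over a
transversal base. In another direction, prismatic crystals are compared in
\cite{Bh} with $I$-connections, up to a twist by a gerbe.

Here is the setting. Let $(R,[p]_qR)$ be a bounded prism over
$(\Z_p[[q-1]],([p]_q))$. Let $B$ be a $(p,[p]_q)$-adically complete and smooth
$R$-algebra with coordinates $t_1,\ldots,t_d$, made a $\delta$-$R$-algebra by
$\delta(t_i)=0$. Let $\fX=\Spf(A)$, $A=B/\fa$, be a $p$-adic formal scheme over
$R/[p]_qR$. We assume only that $(B,\fa)$ has a bounded prismatic envelope $D$
over $R$. The ring $D$ carries commuting twisted derivations $\theta_i$ with
$\theta_i(t_i)=[p]_q$ and $\theta_i(t_j)=0$ for $j\neq i$ (Proposition
\ref{prop:theta}). A $q$-Higgs field on a $D$-module is a commuting family of
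$d$ operators obeying the Leibniz rule relative to the $\theta_i$ (Definition
\ref{def:Higgs}). Let $J\subset R$ be an ideal containing a power of
$(p,[p]_q)$.

\begin{theorem}[Theorem \ref{thm:equiv}]\label{thm:main1}
Evaluation at $D$ gives an equivalence from the category of crystals killed by
$J$ on the prismatic site $\site$ to the category of $D/JD$-modules with a
quasi-nilpotent $q$-Higgs field.
\end{theorem}

Give $\site$ the flat topology, and let $u$ be the projection from its topos to
the Zariski topos of $\fX$. Put $\fD=\Spf(D)$, and let
$v_D\colon\fD_{\Zar}\to\fX_{\Zar}$ be induced by $A\to D/[p]_qD$.

\begin{theorem}[Theorem \ref{thm:coh}]\label{thm:main2}
Let $\CF$ be a crystal killed by $J$, and let $\CM\otimes_{\CO_{\fD}}\qOm$ be
the $q$-Higgs complex of $\CF(D)$ on $\fD$. In $D^+(\fX_{\Zar},R)$ there is a
canonical isomorphism, functorial in $\CF$,
\[
Ru_*\CF\cong v_{D*}(\CM\otimes_{\CO_{\fD}}\qOm).
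\]
\end{theorem}

The version for complete crystals follows at once (Corollary
\ref{cor:complete}). We do not treat the supplements in \cite{Ts} on the
behavior of this isomorphism under Frobenius, products, and change of
embedding, or the global description deduced from them.

Both proofs rest on the polynomials
\[
e_n(x,y)=\frac{(y-x)(y-q^px)\cdots(y-q^{p(n-1)}x)}{[p]_q[2p]_q\cdots[np]_q},
\]
whose addition formula does not involve $q$:
\[
e_n(x,w)=\sum_{j+k=n}e_j(x,y)\,e_k(y,w).
\]
Suppose $d=1$ for simplicity. Let $D(r)$ be the product of $r+1$ copies of $D$
in the site, and let $x_0,\ldots,x_r\in D(r)$ be the images of $t_1$. We show
that $D(r)/JD(r)$ is free over $D/JD$ on the elements
\[
e_{n_1}(x_0,x_1)\,e_{n_2}(x_1,x_2)\cdots e_{n_r}(x_{r-1},x_r).
\]
In this basis, the cocycle condition says that a stratification is a Taylor
series $m\mapsto\sum\theta^n(m)\otimes e_n$. This gives Theorem
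\ref{thm:main1}. In the same basis, the \v{C}ech--Alexander complex is
\emph{equal} to the complex of finitely supported bar cochains of $\Z[\theta]$.
Theorem \ref{thm:main2} thus becomes the classical comparison of the bar and
Koszul resolutions, and the comparison map is an explicit homotopy equivalence.
The proof in \cite{Ts} goes through divided power structures modulo $q-1$, a
theory of scalar extension of twisted connections, a d\'evissage constructing
the stratification, and a resolution by linearizations based on a Poincar\'e
lemma. None of these is needed here, and neither are stacks. We quote only the
elementary theory of $\delta$-rings, faithfully flat descent, and general
homological algebra.

The ingredients have the following origins. The $e_n$ are the twisted divided
powers of level $-1$ of Gros, Le Stum, and Quir\'os, whose work is the closest
to ours in method. They show in \cite{GLQ1}, by explicit formulas for the
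Frobenius, that these powers span the prismatic envelope of the diagonal of a
smooth lifting of dimension one. J.~P.~Pridham \cite[\S1]{Pr} had proved an
analogue for $\lambda$-rings. The twisted dual numbers of \S\ref{sec:twisted}
are Tsuji's, and \S\ref{sec:env} abridges a computation of \cite[\S2]{Ts}
(cf.~\cite[Proposition 3.13]{BS}). Reading a stratification as a Taylor series
is classical \cite[\S4]{BO}, and is done modulo $(p,q-1)$ in \cite[\S11]{Ts}.
For Hodge--Tate crystals, the \v{C}ech--Alexander and Higgs complexes are
compared in \cite{Ti}. What we add is a brief proof that the $e_n$ span a
$\delta$-ring, their use on an arbitrary envelope, and the identification with
the bar complex.

In \S\ref{sec:prelim} we prove two standard lemmas on $\delta$-rings and prisms.
All computations with $\delta$ take place in one variable, in \S\ref{sec:env}
and \S\ref{sec:twisted}. In \S\ref{sec:coprod} we deduce the structure of $D(r)$
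and define $q$-Higgs fields. The two theorems are proved in \S\ref{sec:crystal}
and \S\ref{sec:coh}.

\section{$\delta$-rings and bounded prisms}\label{sec:prelim}

Put $\Lambda=\Z_p[[q-1]]$, $\mu=q-1$, $\xi=[p]_q$, and $\fm=(p,\mu)$. Since
$(p,\xi)=(p,\mu^{p-1})$, the $\fm$-adic and $(p,\xi)$-adic topologies agree.
For a $\Lambda$-module $S$, write $S_N=S/\fm^NS$. \emph{Complete} means
$S=\varprojlim_NS_N$. A homomorphism of $\Lambda$-algebras is \emph{adically
flat} (faithfully flat, \'etale) if it is so modulo every $\fm^N$. Completion
produces a complete module and does not change $S_N$ \cite[Tag 05GG]{St}.

We use the following facts from \cite[\S2]{BS}. A $\delta$-structure on $S$ is a
ring-theoretic section of $W_2(S)\to S$, and
$\varphi(f)=f^p+p\delta(f)$ is a ring endomorphism. Tensor products of
$\delta$-algebras and completions of $\delta$-$\Lambda$-algebras are
$\delta$-rings, and $\delta$ is $\fm$-adically continuous. The free
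$\delta$-$S$-algebra $S\{z\}$ is the polynomial ring on the elements
$z_k=\delta^k(z)$, $k\geq0$. The ideal generated by all $\delta^k(f)$ is stable
under $\delta$.

A \emph{$q$-prism} is a bounded prism over $(\Lambda,\xi\Lambda)$, that is, a
complete $\delta$-$\Lambda$-algebra $P$ such that $\xi$ is a nonzerodivisor in
$P$ and the $p$-power torsion of $P/\xi P$ is killed by some $p^c$.

\begin{lemma}[cf.~{\cite[Lemma 2.18]{BS}}]\label{lem:etale}
Let $S$ be a $\delta$-$\Lambda$-algebra and $S'$ a complete, adically \'etale
$S$-algebra. Then $S'$ has a unique $\delta$-$S$-algebra structure, and every
$S$-algebra homomorphism from $S'$ to a complete $\delta$-$S$-algebra commutes
with $\delta$.
\end{lemma}

\begin{proof}
Let $h\colon S'\to Q$ be a homomorphism of complete $S$-algebras. The kernel of
$W_2(Q_N)\to Q_N$ is nilpotent, so $S\to W_2(S)\to W_2(Q_N)$ kills a power of
$\fm$. By \'etaleness and passage to the limit, $h$ has a unique lifting
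$S'\to W_2(Q)$ extending $S\to W_2(Q)$. For $h=\id$ this is the first claim. If
$Q$ is a $\delta$-$S$-algebra, then $S'\to W_2(S')\to W_2(Q)$ and
$S'\to Q\to W_2(Q)$ are two such liftings, so they agree.
\end{proof}

\begin{lemma}[cf.~{\cite[Lemma 3.7]{BS}}]\label{lem:flat}
Let $P$ be a $q$-prism and $Q$ a complete, adically flat $\delta$-$P$-algebra,
for instance $P$ itself. Then $Q$ is a $q$-prism and $\xi Q$ is closed in $Q$.
\end{lemma}

\begin{proof}
With $c$ as above, we have the following inclusions of ideals of $P$ for all
$b,k\geq0$:
\[
\bigl((\xi^{b+1},p^{b+c}):\xi\bigr)\subset(\xi^b,p^b),\qquad
\bigl((\xi,p^{b+k}):p^k\bigr)\subset\bigl((\xi,p^b):p^c\bigr).
\]
Indeed, if $\xi f=\xi^{b+1}g+p^{b+c}h$, then $p^ch=\xi h'$ for some $h'$, and
$f=\xi^bg+p^bh'$. If $p^k(f-p^bh)\in\xi P$, then $p^c(f-p^bh)\in\xi P$. All
these ideals are open, so adic flatness gives the same inclusions in $Q$. The
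first shows that $\xi f_n\to0$ implies $f_n\to0$. As $Q$ is complete, $\xi$ is a
nonzerodivisor and $\xi Q$ is closed. The second shows that $p^kf\in\xi Q$
implies $p^cf\in\bigcap_b(\xi,p^b)Q=\xi Q$.
\end{proof}

\section{Divided $\delta$-envelopes in one variable}\label{sec:env}

For a $\delta$-$\Lambda$-algebra $P$ and $a\in P$, put
\[
P\langle a\rangle=P\{z\}/(r_0,r_1,\ldots),\qquad r_k=\delta^{k+1}(a+\xi z).
\]
This is the universal $\delta$-$P$-algebra with an element $z$ such that
$\delta(a+\xi z)=0$. For an element $f$ of a $\delta$-ring and an integer
$n=\sum_kn_kp^k$ with $0\leq n_k<p$, put $f^{\{n\}}=\prod_k\delta^k(f)^{n_k}$.

\begin{proposition}\label{prop:env}
For every $N$, the $P_N$-module $P\langle a\rangle_N$ is free on the $z^{\{n\}}$,
$n\geq0$.
\end{proposition}

\begin{lemma}\label{lem:monic}
Modulo $\fm$, the element $r_k$ is a monic polynomial of degree $p$ in $z_k$
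with coefficients in $P[z_0,\ldots,z_{k-1}]$.
\end{lemma}

\begin{proof}
We may assume that $P=\Lambda\{a\}$ is free, hence $p$-torsion free. Give $z_j$
the weight $p^j$. Since $\varphi(z_j)=z_j^p+pz_{j+1}$ and
$p\delta(f)=\varphi(f)-f^p$, all monomials of $r_k$ have weight at most
$p^{k+1}$. Thus
\[
r_k=b_kz_{k+1}+c_kz_k^p+g_k,
\]
where $b_k,c_k\in P$ and $g_k\in P[z_0,\ldots,z_k]$ has degree less than $p$ in
$z_k$. We have $b_0=\varphi(\xi)$ and $c_0=\delta(\xi)$. Set
$z_0=\cdots=z_k=0$ in $pr_{k+1}=\varphi(r_k)-r_k^p$, and compare the
coefficients of $z_{k+2}$ and $z_{k+1}^p$. This gives
\[
b_{k+1}=\varphi(b_k),\qquad c_{k+1}=\delta(b_k)+p^{p-1}\varphi(c_k).
\]
Hence $b_k,c_k\in\Lambda$. At $q=1$ we get $b_k=p$ and
$c_k\equiv\delta(p)\equiv1\bmod p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:env}]
Well-order the monomials lexicographically, comparing the variables of larger
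index first. By Lemma \ref{lem:monic}, the product $z^{\{n\}}\prod_kr_k^{m_k}$
has leading term $\prod_kz_k^{n_k+pm_k}$ modulo $\fm$, and each monomial arises
exactly once in this way. These products therefore form a basis of the free
module $P\{z\}_N$ for $N=1$, and then for all $N$ by Nakayama's lemma for
nilpotent ideals. Those with some $m_k>0$ span the ideal $(r_0,r_1,\ldots)$.
\end{proof}

\section{Twisted derivations and twisted divided powers}\label{sec:twisted}

Give $\Lambda[y]$ the $\delta$-structure with $\delta(y)=0$, and put
$\eta=\delta(\mu)/\mu\in\Lambda$. As $\delta(\mu y)=\eta y^{p-1}\cdot\mu y$, the
pairs $(f,g)$ with $f\equiv g\bmod\mu y$ form a $\delta$-subring $V$ of
$\Lambda[y]\times\Lambda[y]$. It is free over the diagonal $\Lambda[y]$ on $1$
and $T=(0,\mu y)$. Note that $y+\xi T=(y,q^py)$ is killed by $\delta$.

For a $\delta$-$\Lambda$-algebra $S$ and $t\in S$ with $\delta(t)=0$, base change
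along $y\mapsto t$ gives a $\delta$-$S$-algebra $V_t(S)=S\oplus ST$, in which
\begin{equation}\label{eq:dual}
T^2=\mu tT,\qquad\delta(T)=\eta t^{p-1}T,\qquad\delta(t+\xi T)=0.
\end{equation}
If $\mu t$ is a nonzerodivisor, then $f+gT\mapsto(f,f+\mu tg)$ makes $V_t(S)$ a
$\delta$-subring of $S\times S$.

\begin{definition}\label{def:der}
A map $\partial\colon S\to S$ is a \emph{twisted derivation along $t$} if
$f\mapsto f+\partial(f)T$ is a homomorphism of $\delta$-$\Lambda$-algebras
$S\to V_t(S)$.
\end{definition}

Put $\alpha=\mu t$ and $\beta=\eta t^{p-1}$. Comparing coefficients of $T$, the
definition says that $\partial$ is $\Lambda$-linear, kills $1$, and satisfies
\begin{gather}
\partial(fg)=(f+\alpha\partial f)\,\partial g+(\partial f)\,g,
\label{eq:Leibniz}\\
\partial\delta f=(\alpha^{p-1}+p\beta)\,\delta\partial f+\beta(\partial f)^p
-\sum_{\nu=1}^{p-1}\frac1p\binom p\nu f^{p-\nu}\alpha^{\nu-1}(\partial f)^\nu.
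\notag
\end{gather}
So these are the $\alpha$-derivations $\delta$-compatible with respect to
$\beta$ in the sense of \cite[\S6]{Ts}. We shall not need the last formula.

Let $K=\Q_p[[\mu]]$. It contains $\Lambda$, and $[n]_q\in K^\times$ for $n\geq1$.
Make $K[x,y]$ a $\delta$-ring by letting $\varphi$ raise $q$, $x$, and $y$ to
their $p$th powers. Let $\partial$ be the $K[x]$-linear map with
$\partial(y^n)=[pn]_qy^{n-1}$. Then $1+\mu y\partial$ is the
$\delta$-endomorphism $y\mapsto q^py$, so $\partial$ is a twisted derivation
along $y$. Put
\[
e_n=e_n(x,y)=\prod_{j=0}^{n-1}\frac{y-q^{pj}x}{[p(j+1)]_q}\qquad(n\geq0).
\]
The substitution $y\mapsto q^py$ adds
$(q^{pn}-1)y\prod_{j<n-1}(y-q^{pj}x)$ to the numerator of $e_n$. Hence
$\partial e_n=e_{n-1}$ for $n\geq1$. Moreover $e_0=1$, $e_n(x,x)=0$ for $n\geq1$,
and the $e_n$ form a $K[x]$-basis of $K[x,y]$. This proves Taylor's formula
\begin{equation}\label{eq:Taylor}
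f=\sum_n(\partial^nf)(x,x)\,e_n\qquad(f\in K[x,y]).
\end{equation}

\begin{proposition}[cf.~{\cite{GLQ1}}]\label{prop:E}
Let $E\subset K[x,y]$ be the $\delta$-$\Lambda[x]$-subalgebra generated by
$e_1=(y-x)/\xi$.\par
(1) $E$ is stable under $\partial$, and is free over $\Lambda[x]$ on the
$e_n$.\par
(2) The surjective $\delta$-homomorphism $\Lambda[x]\langle x\rangle\to E$,
$z\mapsto e_1$, is an isomorphism modulo every $\fm^N$.
\end{proposition}

\begin{proof}
We have $y\in E$. The $\delta$-homomorphism $f\mapsto f+\partial(f)T$ sends
$\Lambda[x]$ and $e_1$ into the $\delta$-subring $V_y(E)$, so
$\partial E\subset E$. The $\delta$-homomorphism $y\mapsto x$ kills $e_1$, so it
sends $E$ into $\Lambda[x]$. Now \eqref{eq:Taylor} shows that
$E\subset\bigoplus_n\Lambda[x]e_n$.

If $f=cy^m+(\text{lower terms in }y)$, then
$\delta(f)=\delta(c)y^{pm}+(\text{lower terms in }y)$. Therefore
$e_1^{\{n\}}\in u_ne_n+\sum_{m<n}\Lambda[x]e_m$, where
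\[
u_n=\prod_k\delta^k(\xi^{-1})^{n_k}\cdot\prod_{j=1}^n[pj]_q
\ \in\ K\cap\Lambda[x]=\Lambda.
\]
We claim that $u_n$ is a unit. Its value at $q=1$ is
$\prod_k\delta^k(1/p)^{n_k}\cdot p^nn!$. For $c\in\Q_p$ of negative valuation,
$\delta(c)=(c-c^p)/p$ has valuation $p\,v_p(c)-1$. This and Legendre's formula
give
\[
v_p(\delta^k(1/p))=-(1+p+\cdots+p^k),\qquad
v_p(p^nn!)=\sum_kn_k(1+p+\cdots+p^k),
\]
which proves the claim. So the elements $e_1^{\{n\}}$ of $E$ form a basis of
$\bigoplus_n\Lambda[x]e_n$. This proves (1), and (2) follows from Proposition
\ref{prop:env}.
\end{proof}

\begin{corollary}\label{cor:add}
Let $P$ be a $q$-prism, and let $a,b,c\in P$ be killed by $\delta$ and congruent
to each other modulo $\xi$.\par
(1) There is a unique $\delta$-$\Lambda$-homomorphism $E\to P$ with $x\mapsto a$
and $y\mapsto b$. We write $e_n(a,b)$ for the image of $e_n$.\par
(2) We have $e_n(a,a)=0$ for $n\geq1$, and
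$e_n(a,c)=\sum_{j+k=n}e_j(a,b)e_k(b,c)$.
\end{corollary}

\begin{proof}
(1) The generator $e_1$ must go to $(b-a)/\xi$, which gives uniqueness. This
choice defines a map $\Lambda[x]\langle x\rangle\to P$. It factors through $E$ by
Proposition \ref{prop:E} (2), since $P$ is separated.

(2) The map for $(a,a)$ factors through $y\mapsto x$, which gives the first
formula. For the second, write $E(x,y)$ for $E$, and take a third variable $w$
with $\delta(w)=0$. The $\delta$-ring $E'=E(x,y)\otimes_{\Lambda[y]}E(y,w)$ embeds
in $K[x,y,w]$, because its $\Lambda[x]$-basis $e_j(x,y)e_k(y,w)$ remains linearly
independent there. It contains $e_1(x,w)=e_1(x,y)+e_1(y,w)$, and hence $E(x,w)$.
Taylor's formula in the variable $w$ at $w=y$ gives
$e_n(x,w)=\sum_{j+k=n}e_j(x,y)e_k(y,w)$ in $E'$. Apply to this the map $E'\to P$
defined by $(a,b)$ and $(b,c)$. By uniqueness, its restriction to $E(x,w)$ is the
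map defined by $(a,c)$.
\end{proof}

\section{Coproducts of $q$-prisms and $q$-Higgs fields}\label{sec:coprod}

From now on $R$, $B$, $t_i$, $A=B/\fa$, $D$, and $J$ are as in the Introduction.
Thus $B$ is adically \'etale over the polynomial ring $R[t_1,\ldots,t_d]$, and $D$
is initial among the $q$-prisms $P$ over $R$ equipped with a
$\delta$-$R$-homomorphism $B\to P$ that sends $\fa$ into $\xi P$. We fix $N$ with
$\fm^NR\subset J$.

Let $\sP$ be the category of $q$-prisms $P$ over $R$ with an $R$-algebra
homomorphism $v_P\colon A\to P/\xi P$. Its morphisms are the
$\delta$-$R$-homomorphisms compatible with the maps $v_P$. The ring $D$ is an
object of $\sP$. The site $\site$ is the opposite category of $\sP$. Its
coverings are the finite families of adically flat morphisms which are jointly
surjective on formal spectra. We write all arrows in $\sP$.

\begin{lemma}\label{lem:points}
For $P\in\sP$, the map $f\mapsto(f(t_i))_i$ is a bijection from
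$\Hom_{\sP}(D,P)$ to the set of $(b_i)\in P^d$ such that $\delta(b_i)=0$ and
$b_i$ lifts $v_P(t_i)$.
\end{lemma}

\begin{proof}
Let $(b_i)$ be given. Since $P$ is complete and $\xi P$ is closed, \'etaleness
gives a unique $R$-algebra homomorphism $B\to P$ which lifts $B\to A\to P/\xi P$
and sends $t_i$ to $b_i$. It maps $\fa$ into $\xi P$, and commutes with $\delta$
by Lemma \ref{lem:etale}. Hence it extends uniquely to $D$. The extension is
compatible with $v_D$ and $v_P$ because $B\to A$ is surjective.
\end{proof}

For morphisms $f,g\colon D\to P$ and $\bn=(n_i)\in\N^d$, put
$e_{\bn}(f,g)=\prod_ie_{n_i}(f(t_i),g(t_i))$. This is functorial in $P$, and
Corollary \ref{cor:add} gives
\begin{equation}\label{eq:add}
e_{\bn}(f,f)=0^{\bn},\qquad
e_{\bn}(f,h)=\sum_{\bj+\bk=\bn}e_{\bj}(f,g)\,e_{\bk}(g,h).
\end{equation}
Here $0^{\bn}$ is $1$ for $\bn=0$ and $0$ otherwise. We denote the standard basis
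of $\N^d$ by $\one_1,\ldots,\one_d$.

\begin{proposition}\label{prop:coprod}
Let $P\in\sP$.\par
(1) The coproduct $P\sqcup D$ exists, and $P\to P\sqcup D$ is adically faithfully
flat.\par
(2) Suppose that a morphism $f\colon D\to P$ is given, and let
$g\colon D\to P\sqcup D$ be the inclusion of the second factor. Then $P\sqcup D$
is the completion of $P\otimes_{\Lambda[x_1,\ldots,x_d]}E^{\otimes_\Lambda d}$,
with $x_i=f(t_i)$ and $y_i=g(t_i)$. In particular, $(P\sqcup D)_N$ is free over
$P_N$ on the $e_{\bn}(f,g)$.
\end{proposition}

\begin{proof}
(1) Lift $v_P(t_i)$ to $a_i\in P$, and let $P'$ be the completion of
$P\langle a_1\rangle\otimes_P\cdots\otimes_PP\langle a_d\rangle$. It is adically
faithfully flat over $P$ by Proposition \ref{prop:env}, so it is an object of
$\sP$ under $P$ by Lemma \ref{lem:flat}. Extending a morphism $P\to Q$ to $P'$
means choosing $s_i\in Q$ with $\delta(a_i+\xi s_i)=0$. Since $\xi$ is a
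nonzerodivisor in $Q$, this is the same as choosing a morphism $D\to Q$, by Lemma
\ref{lem:points}.

(2) Take $a_i=f(t_i)$. Then
$P\langle a_i\rangle=P\otimes_{\Lambda[x]}\Lambda[x]\langle x\rangle$, and
Proposition \ref{prop:E} applies.
\end{proof}

Let $D(r)$ be the coproduct of $r+1$ copies of $D$, with inclusions
$p_0,\ldots,p_r$. Apply Proposition \ref{prop:coprod} (2) to $P=D(r-1)$ and
$f=p_{r-1}$. By induction, $D(r)_N$ is free over $D_N$, acting through $p_0$, on
the elements
\begin{equation}\label{eq:basis}
e_{\bn_1}(p_0,p_1)\,e_{\bn_2}(p_1,p_2)\cdots e_{\bn_r}(p_{r-1},p_r)
\qquad(\bn_1,\ldots,\bn_r\in\N^d).
\end{equation}

For $r=1$ we abbreviate $e_{\bn}(p_0,p_1)$ to $e_{\bn}$. Definition \ref{def:der}
is compatible with base change and completion. So the operator $\partial$ on the
$i$th factor $E$ induces a twisted derivation $\partial_i$ of $D(1)$ along
$y_i=p_1(t_i)$, which is linear over $p_0(D)$ and over the other factors. The
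$\partial_i$ commute, and $\partial_ie_{\bn}=e_{\bn-\one_i}$, read as $0$ if
$n_i=0$. Let $\Delta\colon D(1)\to D$ be the morphism with
$\Delta p_0=\Delta p_1=\id$. For a $D_N$-module $M$, we get maps
$\partial_i\colon p_0^*M\to p_0^*M$ and $\Delta\colon p_0^*M\to M$, where $p_0^*$
denotes scalar extension. Since $p_0^*M=\bigoplus_{\bn}M\otimes e_{\bn}$ and
$\Delta(e_{\bn})=0^{\bn}$, we have
\begin{equation}\label{eq:TaylorM}
w=\sum_{\bn}\Delta(\partial^{\bn}w)\otimes e_{\bn}\qquad(w\in p_0^*M).
\end{equation}

\begin{proposition}\label{prop:theta}
(1) There is a unique $R$-linear twisted derivation $\theta_i$ of $D$ along $t_i$
with $\theta_i(t_i)=\xi$ and $\theta_i(t_j)=0$ for $j\neq i$.\par
(2) We have $\partial_ip_1=p_1\theta_i$, and the $\theta_i$ commute.
\end{proposition}

\begin{proof}
Let $f\colon D\to P$ be a morphism, and put $Q=V_{f(t_i)}(P)$. It is free of rank
two over $P$, hence an object of $\sP$ under $P$. We claim that exactly one
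$\delta$-$R$-homomorphism $s\colon D\to Q$ reduces to $f$ modulo $T$ and satisfies
\[
s(t_i)=f(t_i)+\xi T,\qquad s(t_j)=f(t_j)\quad(j\neq i).
\]
Lemma \ref{lem:points} and \eqref{eq:dual} give a morphism $s$ with these values,
and it reduces to $f$ by the same lemma. As $T$ is topologically nilpotent, any
two solutions agree on $B$ by \'etaleness, and then on $D$ by its universal
property.

The claim for $f=\id$ is (1). For $f=p_1$, both $p_1+(\partial_ip_1)T$ and
$p_1+(p_1\theta_i)T$ are solutions, so $\partial_ip_1=p_1\theta_i$. The
$\theta_i$ commute because the $\partial_i$ do and $p_1$ is injective.
\end{proof}

By uniqueness, the $\theta_i$ are the $q$-Higgs derivations of \cite[\S10]{Ts}.
Put $\gamma_i=1+\mu t_i\theta_i$.

\begin{definition}[{\cite[\S10, \S11]{Ts}}]\label{def:Higgs}
A \emph{$q$-Higgs field} on a $D_N$-module $M$ is a family of commuting additive
maps $\theta_{M,1},\ldots,\theta_{M,d}\colon M\to M$ such that
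\begin{equation}\label{eq:Higgs}
\theta_{M,i}(am)=\gamma_i(a)\theta_{M,i}(m)+\theta_i(a)m
\qquad(a\in D,\ m\in M).
\end{equation}
It is \emph{quasi-nilpotent} if each $m\in M$ is killed by a power of each
$\theta_{M,i}$; equivalently, $\theta_M^{\bn}(m)=0$ for all but finitely many
$\bn$. Morphisms are the $D$-linear maps commuting with the operators. Let
$\omega_1,\ldots,\omega_d$ be the standard basis of $\Z^d$. The \emph{$q$-Higgs
complex} $M\otimes_Dq\Omega^\bullet_{D/R}$ is $M\otimes_\Z\bigwedge^\bullet\Z^d$
with the differential
$m\otimes\omega\mapsto\sum_i\theta_{M,i}(m)\otimes\omega_i\wedge\omega$.
\end{definition}

To pass to sheaves on $\fD$, we use the $R$-subalgebra $Z\subset D_N$ of elements
killed by all $\theta_i$.

\begin{lemma}\label{lem:Z}
(1) Every element of $D_N$ has a positive power in $Z$.\par
(2) The maps $p_0,\ldots,p_r\colon D_N\to D(r)_N$ agree on $Z$.
\end{lemma}

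\begin{proof}
(1) The ideal $(p,T)$ of $V_{t_i}(D)_N$ is nilpotent. Hence
$(a+\theta_i(a)T)^{p^k}=a^{p^k}$ for large $k$, which means that
$\theta_i(a^{p^k})=0$.

(2) It suffices to treat $r=1$. By \eqref{eq:TaylorM} and Proposition
\ref{prop:theta} (2), we have $p_1(a)=\sum_{\bn}p_0(\theta^{\bn}a)e_{\bn}$.
\end{proof}

By (1), every principal open subset of the space $|\fD|=\Spec(D_N)$ is defined by
an element of $Z$. Therefore a $Z$-linear map between $D_N$-modules localizes to a
unique $Z$-linear map between the associated quasi-coherent sheaves. By
\eqref{eq:Higgs}, this applies to the $q$-Higgs complex of $M$. We obtain a
complex of sheaves $\CM\otimes_{\CO_{\fD}}\qOm$, the \emph{$q$-Higgs complex on
$\fD$}. Any extension of $\theta_{M,i}$ to the sheaf $\CM$ satisfying
\eqref{eq:Higgs} is $Z$-linear, so this is the complex of \cite[\S13]{Ts}.

\section{Prismatic crystals and stratifications}\label{sec:crystal}

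A \emph{crystal killed by $J$} assigns functorially to each $P\in\sP$ a
$P/JP$-module $\CF(P)$, in such a way that $\CF(P)\otimes_PQ\to\CF(Q)$ is an
isomorphism for every morphism $P\to Q$. Put $M=\CF(D)$, and let $\rho$ be the
composite
\[
M\xrightarrow{\ \CF(p_1)\ }\CF(D(1))\cong p_0^*M.
\]

\begin{theorem}\label{thm:equiv}
The maps $\theta_{M,i}=\Delta\partial_i\rho$ form a quasi-nilpotent $q$-Higgs
field on $M$, and
\begin{equation}\label{eq:rho}
\rho(m)=\sum_{\bn}\theta_M^{\bn}(m)\otimes e_{\bn}.
\end{equation}
The functor $\CF\mapsto(M,(\theta_{M,i})_i)$ is an equivalence from crystals
killed by $J$ to $D/JD$-modules with a quasi-nilpotent $q$-Higgs field.
\end{theorem}

Let $M$ be a $D/JD$-module and $\varepsilon\colon p_1^*M\to p_0^*M$ a
$D(1)$-linear map. For morphisms $f,g\colon D\to P$, let
$\varepsilon_{f,g}\colon g^*M\to f^*M$ be the scalar extension of $\varepsilon$
along $(f,g)\colon D(1)\to P$. We call $\varepsilon$ a \emph{stratification} if,
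for all $P$ and all $f,g,h\colon D\to P$,
\begin{equation}\label{eq:cocycle}
\varepsilon_{f,f}=\id,\qquad
\varepsilon_{f,g}\,\varepsilon_{g,h}=\varepsilon_{f,h}.
\end{equation}
The maps $\varepsilon_{f,g}$ are then isomorphisms. For a crystal, the linear
extension of $\rho$ is a stratification, since $\varepsilon_{f,g}$ is the
composite $g^*M\cong\CF(P)\cong f^*M$.

\begin{lemma}\label{lem:strat}
This construction is an equivalence from crystals killed by $J$ to stratified
$D/JD$-modules.
\end{lemma}

\begin{proof}
Let $\sP'\subset\sP$ be the full subcategory of objects that receive a morphism
from $D$. Stratified modules are equivalent to crystals on $\sP'$: the inverse
of evaluation sends $(M,\varepsilon)$ to $P\mapsto f^*M$, the different choices
of $f\colon D\to P$ being identified by the $\varepsilon_{f,g}$.

Every $P\in\sP$ has the functorial covering $P\to P'=P\sqcup D$. The completed
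tensor powers of $P'$ over $P$ lie in $\sP'$ by Lemma \ref{lem:flat}. So a crystal
$\CF$ on $\sP'$ gives a descent datum on $\CF(P')$ for the faithfully flat map
$P/JP\to P'/JP'$. Let $\CF(P)$ be the descended module \cite[Tag 023N]{St}. This
is functorial in $P$ and agrees with the given value for $P\in\sP'$. The crystal
condition for $P\to Q$ holds because it holds after scalar extension to
$Q\sqcup D$. Morphisms of crystals descend uniquely in the same way. Hence
restriction to $\sP'$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $M$ be a $D/JD$-module. An additive map $\rho\colon M\to p_0^*M$ is uniquely
of the form $\rho(m)=\sum_{\bn}\sigma_{\bn}(m)\otimes e_{\bn}$, where the
$\sigma_{\bn}\colon M\to M$ are additive and each $m$ is killed by all but
finitely many of them. It comes from a $D(1)$-linear map $\varepsilon$ if and only
if
\[
L(a,m):=\rho(am)-p_1(a)\rho(m)
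\]
vanishes for all $a\in D$ and $m\in M$. In that case \eqref{eq:add} gives
$\varepsilon_{f,f}(m\otimes1)=\sigma_0(m)\otimes1$ and
\begin{align*}
\varepsilon_{f,g}\varepsilon_{g,h}(m\otimes1)
&=\sum_{\bj,\bk}\sigma_{\bj}\sigma_{\bk}(m)\otimes e_{\bj}(f,g)e_{\bk}(g,h),\\
\varepsilon_{f,h}(m\otimes1)
&=\sum_{\bj,\bk}\sigma_{\bj+\bk}(m)\otimes e_{\bj}(f,g)e_{\bk}(g,h).
\end{align*}
For $(f,g,h)=(p_0,p_1,p_2)$, the products on the right form the basis
\eqref{eq:basis} of $D(2)_N$. So \eqref{eq:cocycle} holds if and only if
$\sigma_0=\id$ and $\sigma_{\bj}\sigma_{\bk}=\sigma_{\bj+\bk}$. This says that
$\rho$ is given by \eqref{eq:rho} for commuting, locally nilpotent, additive maps
$\theta_{M,i}=\sigma_{\one_i}=\Delta\partial_i\rho$.

Now let $\rho$ be defined by \eqref{eq:rho} for any such family of maps. It
remains to show that $L=0$ is equivalent to \eqref{eq:Higgs}. We have
$\Delta\rho=\id$ and $\partial_i\rho=\rho\,\theta_{M,i}$. By \eqref{eq:Leibniz}
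and Proposition \ref{prop:theta} (2), we also have
$\partial_i(p_1(a)w)=p_1(\gamma_ia)\partial_iw+p_1(\theta_ia)w$ for
$w\in p_0^*M$. Hence $\Delta L(a,m)=0$ and
\begin{multline*}
\partial_iL(a,m)=L(\gamma_ia,\theta_{M,i}m)+L(\theta_ia,m)\\
+\rho\bigl(\theta_{M,i}(am)-\gamma_i(a)\theta_{M,i}(m)-\theta_i(a)m\bigr).
\end{multline*}
If $L=0$, then \eqref{eq:Higgs} follows because $\rho$ is injective. If
\eqref{eq:Higgs} holds, then the subgroup generated by the values of $L$ is stable
under the $\partial_i$ and killed by $\Delta$, so it is zero by
\eqref{eq:TaylorM}.

Thus \eqref{eq:rho} is a bijection between quasi-nilpotent $q$-Higgs fields and
stratifications on $M$. A $D$-linear map is compatible with $\rho$ exactly when it
commutes with the coefficients $\theta_M^{\bn}$. We conclude by Lemma
\ref{lem:strat}.
\end{proof}

\begin{remark}
Our functor is the one of \cite[\S11]{Ts}. There $\theta_{M,i}$ is defined by
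$\rho\,\theta_{M,i}=\partial_i'\rho$, for a $p_0(D)$-linear twisted derivation
$\partial_i'$ of $D(1)$ along $y_i$ which agrees with $\partial_i$ on the
$e_{\one_j}$. These elements generate a dense $\delta$-$D$-subalgebra, so
$\partial_i'=\partial_i$.
\end{remark}

\section{Prismatic cohomology, bar complex, and $q$-Higgs complex}\label{sec:coh}

For an open subset $U\subset\fX$, let $h_U$ be the sheaf on $\site$ which has one
section over $P$ if $\Spf(P/\xi P)\to\fX$ factors through $U$, and none
otherwise. The projection $u$ is given by $(u_*\CG)(U)=\Hom(h_U,\CG)$.

Let $\CF$ be a crystal killed by $J$, and let $M=\CF(D)$ be its $q$-Higgs module.
Let $C^\bullet=\CF(D(\bullet))$ be the \v{C}ech--Alexander complex, whose
differential $\dd=\sum_j(-1)^j\dd^j$ is the alternating sum of the cofaces. We
regard $C^r=M\otimes_{D,p_0}D(r)$ as a $D_N$-module through $p_0$. By Lemma
\ref{lem:Z} (2), the differential is $Z$-linear, so $C^\bullet$ localizes to a
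complex of sheaves $\CC^\bullet$ on $\fD$. For $c\in C^r$, let
$c(\bn_1,\ldots,\bn_r)\in M$ be its coefficients in the basis \eqref{eq:basis},
and put
\begin{equation}\label{eq:kappa}
\kappa(c)=\sum_{i_1,\ldots,i_r}c(\one_{i_1},\ldots,\one_{i_r})\otimes
\omega_{i_1}\wedge\cdots\wedge\omega_{i_r}.
\end{equation}

\begin{theorem}\label{thm:coh}
The map $\kappa$ induces a homotopy equivalence
$\CC^\bullet\to\CM\otimes_{\CO_{\fD}}\qOm$. In $D^+(\fX_{\Zar},R)$ we have
canonical isomorphisms, functorial in $\CF$,
\[
Ru_*\CF\cong v_{D*}\CC^\bullet\xrightarrow[\ \kappa\ ]{\ \cong\ }
v_{D*}(\CM\otimes_{\CO_{\fD}}\qOm).
\]
\end{theorem}

The first isomorphism is the usual \v{C}ech--Alexander argument.

\begin{lemma}\label{lem:CA}
There is a canonical isomorphism $Ru_*\CF\cong v_{D*}\CC^\bullet$, functorial in
$\CF$.
\end{lemma}

\begin{proof}
The augmented \v{C}ech complex of $\CF$ for any covering is exact by faithful
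flatness \cite[Tag 023M]{St}. Hence $\CF$ is a sheaf, and $H^j(P,\CF)=0$ for all
$P\in\sP$ and $j>0$ by Cartan's criterion \cite[Tag 03F9]{St}.

Let $U\subset\fX$ be a principal open subset. By Lemma \ref{lem:Z} (1),
$v_D^{-1}(U)$ is defined by some $a\in D$ whose image in $D_N$ lies in $Z$. Let
$D_U(r)$ be the completion of $D(r)[1/p_0(a)]$. By Lemmas \ref{lem:etale} and
\ref{lem:flat}, it is an object of $\sP$, and it represents the product of $h_U$
with the sheaf represented by $D(r)$. Thus $D_U(\bullet)$ is functorial in $U$,
and is the \v{C}ech nerve of $D_U(0)$ over $h_U$. By Proposition
\ref{prop:coprod} (1), $D_U(0)$ covers $h_U$. Moreover
\[
\CF(D_U(\bullet))=C^\bullet[1/a]=(v_{D*}\CC^\bullet)(U).
\]
Take an injective resolution $\CF\to\CI^\bullet$ by sheaves of $R$-modules, and
consider the maps
\[
(u_*\CI^\bullet)(U)\longrightarrow\Tot\CI^\bullet(D_U(\bullet))
\longleftarrow\CF(D_U(\bullet)).
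\]
The first is a quasi-isomorphism, because the free sheaves of $R$-modules on the
\v{C}ech nerve of an epimorphism resolve the free sheaf on its target. The second
is a quasi-isomorphism by the vanishing above. Both are functorial in $U$, and the
principal open subsets form a basis of $\fX$. Passing to sheaves proves the lemma.
\end{proof}

For the second isomorphism, let $M$ be for the moment any abelian group with
commuting, locally nilpotent endomorphisms $\theta_{M,1},\ldots,\theta_{M,d}$. Let
$\BAR^r(M)$ be the group of finitely supported functions
$c\colon(\N^d)^r\to M$, with the differential
\begin{multline}\label{eq:bar}
(\dd c)(\bn_0,\ldots,\bn_r)=\theta_M^{\bn_0}c(\bn_1,\ldots,\bn_r)
+\sum_{j=1}^r(-1)^jc(\ldots,\bn_{j-1}+\bn_j,\ldots)\\
+(-1)^{r+1}0^{\bn_r}c(\bn_0,\ldots,\bn_{r-1}).
\end{multline}
Give $M\otimes\bigwedge^\bullet\Z^d$ the differential of Definition
\ref{def:Higgs}.

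\begin{lemma}[cf.~{\cite[Chapter XIII]{CE}}]\label{lem:bar}
Formula \eqref{eq:kappa} defines a homotopy equivalence
$\kappa\colon\BAR^\bullet(M)\to M\otimes\bigwedge^\bullet\Z^d$. A homotopy inverse
and the homotopies can be chosen functorially in $M$.
\end{lemma}

\begin{proof}
Let $S=\Z[X_1,\ldots,X_d]$, graded by total degree. Let $X_i$ act on $M$ by
$\theta_{M,i}$ and on $\Z$ by $0$. The $S$-module $\Z$ has two standard graded
free resolutions. The bar resolution $\mathsf B_\bullet$ has the basis
$[X^{\bn_1}|\cdots|X^{\bn_r}]$ in homological degree $r$, and the Koszul
resolution $\mathsf K_\bullet$ has the basis $X_{i_1}\wedge\cdots\wedge X_{i_r}$,
$i_1<\cdots<i_r$. The antisymmetrization
\[
X_{i_1}\wedge\cdots\wedge X_{i_r}\longmapsto
\sum_{\pi\in\mathfrak S_r}\operatorname{sgn}(\pi)\,
[X_{i_{\pi(1)}}|\cdots|X_{i_{\pi(r)}}]
\]
is a chain map $\mathsf K_\bullet\to\mathsf B_\bullet$: in the bar differential of
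the right side, the first face gives the Koszul differential, the inner faces
cancel in pairs, and the last face vanishes. It preserves the grading and lifts
$\id_\Z$. It is therefore a homotopy equivalence of complexes of graded
$S$-modules.

For a graded $S$-module $G$, let $H(G)$ be the group of $S$-linear maps $G\to M$
which vanish in all sufficiently large degrees. This is an additive functor of
$G$, and it is functorial in $M$. Each $\mathsf B_r$ and $\mathsf K_r$ has only
finitely many basis elements below any given degree. By local nilpotence,
$H(\mathsf B_r)$ and $H(\mathsf K_r)$ are thus the groups of finitely supported
$M$-valued functions on the bases. So $H(\mathsf B_\bullet)=\BAR^\bullet(M)$ and
$H(\mathsf K_\bullet)=M\otimes\bigwedge^\bullet\Z^d$, and $H$ takes the
antisymmetrization to $\kappa$. Applying $H$ to a fixed homotopy inverse and fixed
homotopies finishes the proof.
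\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Taking coefficients in the basis \eqref{eq:basis} identifies $C^r$ with
$\BAR^r(M)$. The coface $\dd^j\colon D(r)\to D(r+1)$ replaces $p_l$ by $p_{l+1}$
for $l\geq j$, and leaves the other $p_l$ unchanged. We compute its effect on
\[
m\otimes e_{\bn_1}(p_0,p_1)\cdots e_{\bn_r}(p_{r-1},p_r)\in C^r.
\]
For $j=0$, it shifts all the factors, and it replaces $m$ by
$\sum_{\bn}\theta_M^{\bn}(m)\otimes e_{\bn}(p_0,p_1)$, by \eqref{eq:rho}. For
$1\leq j\leq r$, it shifts the factors after the $j$th, and by \eqref{eq:add} it
replaces the $j$th by
\[
e_{\bn_j}(p_{j-1},p_{j+1})
=\sum_{\bk+\bk'=\bn_j}e_{\bk}(p_{j-1},p_j)\,e_{\bk'}(p_j,p_{j+1}).
\]
For $j=r+1$, it appends the factor $e_0(p_r,p_{r+1})=1$. On coefficients, these
are exactly the terms of \eqref{eq:bar}. Hence $C^\bullet=\BAR^\bullet(M)$ as
complexes.

The ring $Z$ acts on $M$ by endomorphisms commuting with the $\theta_{M,i}$. By
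functoriality, all the maps in Lemma \ref{lem:bar} are $Z$-linear, so they
localize to a homotopy equivalence between $\CC^\bullet$ and
$\CM\otimes_{\CO_{\fD}}\qOm$. Apply $v_{D*}$ and Lemma \ref{lem:CA}.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $\CF=\varprojlim_n\CF_n$ be a complete crystal; that is, $\CF_n$ is a crystal
killed by $(p,\xi)^{n+1}$, and $\CF_n(P)=\CF_{n+1}(P)/(p,\xi)^{n+1}$ for all $n$
and $P$. Let $\CM_n$ be the sheaf on $\fD$ associated to $\CF_n(D)$. Then,
functorially in $\CF$,
\[
Ru_*\CF\cong v_{D*}\bigl(\varprojlim_n\CM_n\otimes_{\CO_{\fD}}\qOm\bigr).
\]
\end{corollary}

\begin{proof}
The augmented \v{C}ech complex of $\CF$ for a covering is the limit of a tower of
exact complexes with surjective transition maps, so it is exact. The proof of
Lemma \ref{lem:CA} therefore gives
$Ru_*\CF\cong v_{D*}\varprojlim_n\CC_n^\bullet$, where $\CC_n^\bullet$ is the
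complex attached to $\CF_n$. The maps and homotopies of Lemma \ref{lem:bar} are
compatible as $n$ varies, and so they pass to the limit.
\end{proof}

\end{document}
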